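\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\AAA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Conj}{\mathrm{Conj}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Mat}{\mathrm{Mat}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ord}{ord}

\title{A short proof of Fan's formula for the Euler characteristic\\
of crepant resolutions of modular quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

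\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Fan's McKay correspondence for semidirect products
$H\rtimes C_p$ in characteristic $p$. The homomorphisms from a local Galois
group to such a group are sorted by conjugacy classes of the group, in such a
way that each class contributes exactly one power of $q$ to the number of
$\FF_q$-points of a crepant resolution. One computation covers the abelian and
the non-abelian case, and the assumption that $H$ is abelian is not needed.
\end{abstract}

\section{Introduction}

The McKay correspondence predicts the Euler characteristic of a crepant
resolution from the group alone. For a finite group
$G\subseteq\SL(n,\mathbb{C})$, Batyrev \cite{Bat} proved that every crepant
resolution $Y$ of $\mathbb{C}^n/G$ satisfies $e(Y)=\#\Conj(G)$, the number of
conjugacy classes of $G$.

We work over $k=\overline{\FF_p}$, and $e(Y)$ denotes the $l$-adic Euler
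characteristic with compact support. A resolution is a proper birational
morphism from a smooth variety. A finite group $G\subseteq\SL(n,k)$ is
\emph{small} if the fixed space of every $g\neq1$ has codimension at least two.
When $p$ divides $\#G$, Batyrev's equality can fail even for small groups
\cite{Yam21}. It is known to hold in the following cases.

\begin{thm}[Known results]\label{known}
Let $G\subseteq\SL(n,k)$ be a finite small group and $Y\to\AAA^n_k/G$ a crepant
resolution. Then $e(Y)=\#\Conj(G)$ in each of these situations.
\begin{enumerate}
\item (\cite{Yas14}, Corollary 6.21) $G$ is the cyclic group $C_p$.
\item (\cite{Yam21}, Theorem 1.2) $n=p=3$ and $G\cong H\rtimes C_3$, with $H$
abelian of order prime to $3$.
\item (\cite{Fan}, Theorem 1.2) $G\cong H\rtimes C_p$, with $H$ abelian of
order prime to $p$. Here $e(Y)$ also equals $\#\Ind_k(G)$, the number of
isomorphism classes of indecomposable $kG$-modules.
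\end{enumerate}
\end{thm}

More recently, Tavernier and Yasuda \cite{TY} computed the stringy Euler number
for the groups $C_p\rtimes C_m$ with $p\nmid m$, and Fan and Li \cite{FL}
classified the linear $C_p$-quotients that have a projective crepant
resolution. Our purpose is to give a simpler proof of Theorem \ref{known}.3.
The proof never uses that $H$ is abelian, so we state the result without this
hypothesis.

\begin{thm}[Main theorem]\label{main}
Let $G\subseteq\SL(n,k)$ be a finite small group with a normal subgroup $H$ of
index $p$ and of order prime to $p$. For every crepant resolution
$f:Y\to X:=\AAA^n_k/G$,
\[
e(Y)=\#\Conj(G)=\#\Ind_k(G).
\]
\end{thm}

The proof in \cite{Fan} expands the wild McKay correspondence as a sum over the
subgroups of $G$. It evaluates this sum with the tame McKay correspondence,
first for abelian and then for non-abelian $G$. The answer is compared with an
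enumeration of the conjugacy classes, and with a count of modules that rests on
the Green correspondence and Brauer's theorem.

We sum over the elements of $G$ instead. To a homomorphism from the Galois
group of $\FF_q((t))$ to $G$ we attach one element $g\in G$. Its semisimple
part records the tame inertia, and its unipotent part records the wild inertia
together with the ramification jump modulo $p$. With a suitable definition of
age for non-semisimple elements, this leads directly to
\begin{equation}\label{count}
\#Y(\FF_q)=\sum_{[g]\in\Conj(G)}q^{\,n-\age(g)}.
\end{equation}
No subgroups or classes have to be listed, and no form of the McKay or Green
correspondence is assumed. Besides standard algebra and the Galois theory of
local fields, we use only Weil's measure, two classical purity theorems, the
Lang--Weil estimate and the trace formula.

\begin{rem}
Several ingredients are taken from earlier work, although we prove them here.
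The approach through a mass formula is that of Yamamoto \cite{Yam22} and Fan
\cite{Fan}. The mass formula and its proof by integration are due to Yasuda
\cite{Yas17}. Lemma \ref{abelian} is a version of \cite[Lemma 4.1]{Fan}. The
lattice computation in Lemma \ref{v} follows those in \cite{Yas14},
\cite[Section 3]{Fan} and \cite{TY}. For $G=C_p$, Proposition \ref{Dp} is
Yasuda's \cite{Yas14,Yas19}, and our estimate of fractional parts is adapted
from \cite[Section 3]{Yas19}. What we add is the parametrization in Proposition
\ref{param}, the resulting formula \eqref{count}, and a direct proof of
Proposition \ref{Dp} for all the groups in the main theorem.
\end{rem}

Section 2 contains the mass formula and the equality
$\#\Conj(G)=\#\Ind_k(G)$. Section 3 computes the contribution of each conjugacy
class, and Section 4 completes the proof. Section 5 gives two examples, which
the proof does not use.

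\section{Preliminaries}

We keep the hypotheses of the main theorem. Put $N=\#H$. Fix a primitive $N$-th
root of unity $\zeta\in k$ and a homomorphism $\epsilon:G\to\ZZ/p$ with kernel
$H$. Let $\pi:V=\AAA^n\to X$ be the quotient map, $V_0\subseteq V$ the open set
on which $G$ acts freely, and $X_0=\pi(V_0)$.

The map $V_0\to X_0$ is \'etale, and $X\setminus X_0$ has codimension at least
two. The invariant form $dx_1\wedge\dots\wedge dx_n$ descends to a form
$\omega$ on $X_0$. Crepancy means that $f^*\omega$ extends to a nowhere
vanishing form on $Y$. In particular $f$ is \'etale over $X_0$. Being proper
and birational, it is an isomorphism over $X_0$.

Fix a finite field $\FF_{q_0}$ over which $\zeta$, the elements of $G$, $Y$ and
$f$ are defined. From now on $q$ is any power of $q_0$, so that $N$ divides
$q-1$. Let $K=\FF_q((t))$ and $\OO=\FF_q[[t]]$. Let $K^s$ be a separable
closure of $K$, with Galois group $\Gamma$, valuation ring $\OO^s$, residue
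field $k$, and valuation normalized by $\ord t=1$. A bar denotes reduction to
$k$. All homomorphisms from $\Gamma$ are continuous, and there are countably
many of them with values in $G$.

\begin{defn}
For a homomorphism $\rho:\Gamma\to G$, put
\[
\Lambda_\rho=\{x\in(\OO^s)^n\mid \gamma(x)=\rho(\gamma)^{-1}x
\text{ for all }\gamma\in\Gamma\}.
\]
By Galois descent, $\Lambda_\rho$ is a free $\OO$-module of rank $n$ which
spans $(K^s)^n$. Let $T_\rho$ be a matrix whose columns form a basis of
$\Lambda_\rho$, and define $\vv(\rho)=\ord\det T_\rho$.
\end{defn}

If we replace $K$ by an unramified extension $\FF_{q'}((t))$ and restrict
$\rho$, the new lattice is $\FF_{q'}\otimes_{\FF_q}\Lambda_\rho$, by Galois
descent for $\FF_{q'}/\FF_q$. Hence $\vv(\rho)$ does not change.

\begin{prop}[Mass formula]\label{mass}
Let $Z\subseteq X$ be a locally closed subset defined over $\FF_q$. Let
$\mu_\rho(Z)$ be the measure of $\{x\in\Lambda_\rho\mid\pi(\bar x)\in Z\}$ for
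the Haar probability measure on $\Lambda_\rho$. Then
\[
\#f^{-1}(Z)(\FF_q)=\frac1{\#G}\sum_{\rho:\Gamma\to G}\mu_\rho(Z)\,
q^{\,n-\vv(\rho)}.
\]
\end{prop}

\begin{proof}
A top-degree form on a smooth $K$-variety defines a measure on its $K$-points.
This measure is compatible with local analytic isomorphisms, and subvarieties
of smaller dimension have measure zero. For the nowhere vanishing form
$f^*\omega$, each fiber of $Y(\OO)\to Y(\FF_q)$ has volume $q^{-n}$, because
local coordinates identify it with $(t\OO)^n$. See \cite[Section 2.2]{Weil} or
\cite[Sections 3 and 4]{Yas17} for these facts.

Let $\Omega$ be the set of points of $X(\OO)\cap X_0(K)$ whose reduction lies
in $Z$. Since $f$ is proper and an isomorphism over $X_0$, it identifies
$\Omega$, up to a null set, with the set of points of $Y(\OO)$ that reduce into
$f^{-1}(Z)$. So $\Omega$ has volume $q^{-n}\#f^{-1}(Z)(\FF_q)$.

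A point of $\Omega$ has exactly $\#G$ preimages in $V_0(K^s)$. They are
integral because $\pi$ is finite. Each lies in $\Lambda_\rho$ for exactly one
$\rho$, because $G$ permutes them simply transitively. Thus the maps
\[
\OO^n\to X(\OO),\qquad z\mapsto\pi(T_\rho z),
\]
for all $\rho$ together, cover $\Omega$ exactly $\#G$ times. Each of them is
defined over $K$, since $\gamma(T_\rho)=\rho(\gamma)^{-1}T_\rho$. It is \'etale
outside the null set where $T_\rho z\notin V_0$, and it pulls $\omega$ back to
$\det T_\rho\,dz_1\wedge\dots\wedge dz_n$. The preimage of $\Omega$ therefore
has volume $\mu_\rho(Z)q^{-\vv(\rho)}$. Summing over $\rho$ gives the formula.
\end{proof}

The next lemma is well known; compare \cite[Proposition 5.1]{Yam22}.

\begin{lem}\label{euler}
If there are integers $w_1,\dots,w_s$ such that
$\#Y(\FF_q)=q^{w_1}+\dots+q^{w_s}$ for all powers $q$ of $q_0$, then $e(Y)=s$.
\end{lem}

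\begin{proof}
The Grothendieck--Lefschetz trace formula gives
$\#Y(\FF_{q_0^m})=\sum_\lambda n_\lambda\lambda^m$ for $m\geq1$. Here
$\lambda\neq0$ runs over the Frobenius eigenvalues, and the signed
multiplicities $n_\lambda$ add up to $e(Y)$. The sequences
$(\lambda^m)_{m\geq1}$ for distinct $\lambda\neq 0$ are linearly independent,
so $n_\lambda=\#\{i\mid q_0^{w_i}=\lambda\}$.
\end{proof}

The algebraic half of the main theorem follows from elementary Clifford theory.

\begin{prop}\label{ind}
$\#\Ind_k(G)=\#\Conj(G)$.
\end{prop}

\begin{proof}
Let $\sigma\in G$ have order $p$. It permutes the primitive central idempotents
of the semisimple algebra $kH$. The orbit sums are central in $kG$ and
decompose $kG$ into a product of algebras. Consider the factor given by the
orbit of an idempotent $\eta$, where $kH\eta\cong\Mat_d(k)$.

If the orbit has $p$ elements, then the $\sigma^i\eta\sigma^{-j}$ are matrix
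units and $\eta\,kG\,\eta=kH\eta$, so the factor is $\Mat_{pd}(k)$. If $\eta$
is fixed, then $\sigma$ acts on the matrix algebra $kH\eta$ as conjugation by a
unit $w$. As $w^p$ is a scalar, we may assume $w^p=\eta$. Then $z=w^{-1}\sigma$
commutes with $kH\eta$ and $z^p=\eta$, so the factor is
$\Mat_d(k[z]/(z-1)^p)$.

These two kinds of algebra have $1$ and $p$ indecomposable modules
respectively, and in both cases this number is the dimension of the center.
Hence $\#\Ind_k(G)$ is the dimension of the center of $kG$, which is
$\#\Conj(G)$.
\end{proof}

It remains to prove \eqref{count}.

\section{The mass of a conjugacy class}

We begin by listing the homomorphisms $\Gamma\to G$.

\begin{lem}\label{abelian}
Every homomorphism $\rho:\Gamma\to G$ has abelian image.
\end{lem}

\begin{proof}
The image $P$ of the wild inertia group is a normal $p$-subgroup of
$\rho(\Gamma)$. The tame quotient $\rho(\Gamma)/P$ is generated by two elements
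$F,\theta$, where $\theta$ has order prime to $p$ and
$F\theta F^{-1}=\theta^q$. The order of $\theta$ divides $N$, hence $q-1$, so
this quotient is abelian. Every commutator in $\rho(\Gamma)$ therefore lies in
$P\cap H=1$.
\end{proof}

Let $R=\bigoplus_{j>0,\;p\nmid j}\FF_q\,t^{-j}$. For $a\in R$, let $j(a)$ be
the order of the pole of $a$, with $j(0)=0$, and let $\alpha\in K^s$ be a root
of $\alpha^p-\alpha=a$. Fix a root $t^{1/N}\in K^s$. Define
$\tau:\Gamma\to\ZZ/N$ and $\psi_a:\Gamma\to\ZZ/p$ by
\[
\gamma(t^{1/N})=\zeta^{-\tau(\gamma)}t^{1/N},\qquad
\gamma(\alpha)=\alpha-\psi_a(\gamma),
\]
and let $\phi:\Gamma\to\mathrm{Gal}(k/\FF_q)=\widehat{\ZZ}$ be the natural map.
Write $g=g_sg_u$ for the Jordan decomposition of $g\in G$. Both factors are
powers of $g$, with $g_s\in H$ and $g_u^p=1$.

\begin{prop}\label{param}
The formula
\[
\rho_{g,c,a}(\gamma)=c^{\phi(\gamma)}\,g_s^{\tau(\gamma)}\,g_u^{\psi_a(\gamma)}
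\]
gives a bijection from the set of triples $(g,c,a)\in G\times G\times R$ with
\[
cg=gc\qquad\text{and}\qquad j(a)\equiv\epsilon(g)\pmod p
\]
onto the set of homomorphisms $\Gamma\to G$.
\end{prop}

\begin{proof}
For such a triple, $a=0$ if and only if $g_u=1$. The extension
$K(t^{1/N},\alpha)/K$ is totally ramified of degree $Np$, or $N$ if $a=0$, so
the image of $\rho_{g,c,a}$ is $\langle g,c\rangle$. By Lemma \ref{abelian}, it
suffices to show that a homomorphism to an abelian subgroup $A\subseteq G$
comes from exactly one triple with $g,c\in A$. Write $A=(A\cap H)\times A_p$,
where $\#A_p$ is $1$ or $p$.

By Kummer theory, a homomorphism to $A\cap H$ is $c_1^\phi h^\tau$ for unique
$c_1,h\in A\cap H$. By Artin--Schreier theory, a homomorphism to $\ZZ/p$ is
$m\phi+\psi_a$ for unique $m\in\ZZ/p$ and $a\in R$. So a homomorphism to $A_p$
is $c_2^\phi u^{\psi_a}$ with $c_2,u\in A_p$ and $c_2$ unique. If it is
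unramified, we must take $(u,a)=(1,0)$. Otherwise $u\neq1$ and $a\neq0$, and
$(u,a)$ is unique up to replacement by $(u^i,a/i)$ with $i\in\FF_p^\times$.
Since $j(a/i)=j(a)$ is prime to $p$, exactly one of these pairs satisfies
$j(a)\equiv\epsilon(u)$. The required triple is $(hu,c_1c_2,a)$.
\end{proof}

\begin{defn}
Let the Jordan blocks of $g\in G$ have sizes $d_i\leq p$ and eigenvalues
$\zeta^{b_i}$. Writing $\{\cdot\}$ for the fractional part, we put
\[
\age(g)=\sum_i\sum_{m=0}^{d_i-1}
\left\{\frac{b_i}{N}-\frac{m\,\epsilon(g)}{p}\right\}.
\]
This is a class function, independent of $q$, and it is the usual age on $H$.
For $g\notin H$, the $d_i$ are the dimensions of the indecomposable summands of
$V$ under the Sylow subgroup $\langle g_u\rangle$. Hence Yasuda's invariant
\[
D=\sum_i\frac{d_i(d_i-1)}2
\]
is the same for all $g\notin H$.
\end{defn}

\begin{lem}\label{v}
$\vv(\rho_{g,c,a})=\age(g)+j(a)D/p$.
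\end{lem}

\begin{proof}
The factor $c^\phi$ becomes trivial over an unramified extension, so we may
assume $c=1$. The lattice is then a direct sum over the Jordan blocks of $g$,
which are defined over $\FF_q$. Consider one block, with coordinates in which
$g_s=\zeta^b$ and
\[
(g_u-1)(x_1,\dots,x_d)=(x_2,\dots,x_d,0).
\]
If $a=0$, then $d=1$ and the lattice is $\OO\,t^{\{b/N\}}$, as required.

Suppose that $j=j(a)>0$, and let $L=K(t^{1/N},\alpha)$. The Galois group of
$L/K$ is generated by
\[
\gamma_1:(t^{1/N},\alpha)\mapsto(\zeta t^{1/N},\alpha),\qquad
\gamma_2:(t^{1/N},\alpha)\mapsto(t^{1/N},\alpha+1).
\]
The lattice consists of the $x\in\OO_L^d$ with $\gamma_1(x)=\zeta^bx$ and
$\gamma_2(x)=g_ux$. With $\Delta=\gamma_2-1$, these are the vectors
$(y,\Delta y,\dots,\Delta^{d-1}y)$ such that $y\in\OO_L$,
$\gamma_1(y)=\zeta^by$ and $\Delta^dy=0$.

The operator $\Delta$ lowers the degree of a nonconstant polynomial in $\alpha$
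of degree less than $p$ by exactly one. So the last two conditions say that
\[
y=\sum_{m=0}^{d-1}\lambda_m\,t^{b/N}\alpha^m,\qquad\lambda_m\in K.
\]
Since $\ord\alpha=-j/p$ and $p\nmid j$, the nonzero terms have distinct
valuations, and $y$ is integral if and only if each term is. A basis is
therefore given by $y_m=t^{\nu_m}\alpha^m$ for $0\leq m<d$, where $\nu_m$ is
the least element of $b/N+\ZZ$ that is at least $mj/p$. Explicitly,
\[
\nu_m=\frac{mj}p+\left\{\frac bN-\frac{mj}p\right\}.
\]
The matrix $(\Delta^iy_m)$ is triangular with diagonal entries $m!\,t^{\nu_m}$,
so the block contributes $\sum_m\nu_m$ to $\vv$. Summing over the blocks and
using $j\equiv\epsilon(g)\pmod p$ gives the lemma.
\end{proof}

We define the \emph{mass} of $g$, or of its conjugacy class, as
\[
M_g(q)=\sum_{a\in R,\ j(a)\equiv\epsilon(g)}q^{\,n-\age(g)-j(a)D/p}.
\]

\begin{cor}\label{sum}
We have $\#Y(\FF_q)=\sum_{[g]\in\Conj(G)}M_g(q)$. If $g\in H$, then
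$M_g(q)=q^{\,n-\age(g)}$. If $\epsilon(g)\equiv r$ with $0<r<p$, then
\begin{equation}\label{wild}
M_g(q)=q^{\,n-\age(g)}\,(1-q^{-1})\sum_{i=0}^\infty q^{-i}\,q^{(r+ip)(1-D/p)}.
\end{equation}
\end{cor}

\begin{proof}
Apply Proposition \ref{mass} with $Z=X$, together with Proposition \ref{param}
and Lemma \ref{v}. There are exactly $\#G$ commuting pairs $(g,c)$ with $g$ in
a given conjugacy class, and this gives the first formula. If $g\in H$, only
$a=0$ occurs. Otherwise $j(a)=r+ip$ for some $i\geq0$, and $R$ has
$(1-q^{-1})q^{r+ip-i}$ elements with a pole of this order.
\end{proof}

\section{The proof of the main theorem}

The right-hand side of \eqref{wild} equals $q^{\,n-\age(g)}$ when $D=p$. To
prove that $D=p$, we look at the points with stabilizer of order $p$. Let
$X'\subseteq X$ be the image of the open set on which $H$ acts freely, and put
$B=X'\setminus X_0$. We use the following two purity theorems.
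\begin{itemize}
\item (Zariski--Nagata, \cite[X, 3.1]{SGA1}) A finite surjective morphism from
a normal variety to a smooth variety is \'etale if it is \'etale in codimension
one.
\item (van der Waerden, \cite[1.40]{Deb}) The locus where a birational morphism
to a normal $\mathbb{Q}$-factorial variety is not a local isomorphism is empty
or of pure codimension one.
\end{itemize}

\begin{lem}\label{divisor}
$f^{-1}(B)$ is nonempty and has dimension $n-1$.
\end{lem}

\begin{proof}
Let $\sigma\in G$ have order $p$, and let $H_0$ be the group of elements of $H$
that fix $V^\sigma$ pointwise. As $\sigma$ normalizes $H_0$, it preserves the
kernel $W$ of the projector $\frac1{\#H_0}\sum_{h\in H_0}h$. This projector is
the identity on $V^\sigma$, so $W^\sigma=0$. Since $\sigma$ is unipotent, $W=0$
and thus $H_0=1$. A general point of $V^\sigma$ is therefore fixed by no
nontrivial element of $H$, which shows that $B\neq\emptyset$.

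The map $\pi$ is \'etale in codimension one, but not at points with nontrivial
stabilizer. By Zariski--Nagata purity, $X$ is singular along $B$. Hence
$f^{-1}(B)$ is exactly the locus where $f^{-1}(X')\to X'$ is not a local
isomorphism. As a finite quotient of $V$, the variety $X$ is normal and
$\mathbb{Q}$-factorial, so the second purity theorem applies.
\end{proof}

\begin{prop}\label{Dp}
$D=p$.
\end{prop}

\begin{proof}
If $D\leq p-1$, every term of the series in \eqref{wild} is at least $1$. This
is impossible, because $\#Y(\FF_q)$ is finite.

Suppose that $D>p$. We apply Proposition \ref{mass} with $Z=B$ and bound the
contribution of the homomorphisms $\rho=\rho_{g,c,a}$ according to $g$.
\begin{itemize}
\item Let $g\notin H$. The $d$ fractional parts that a Jordan block of size $d$
contributes to $\age(g)$ are distinct and differ by multiples of $1/p$. Their
sum is thus at least $(0+1+\dots+(d-1))/p$, so $\age(g)\geq D/p$. By
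\eqref{wild}, $M_g(q)\leq q^{\,n-\age(g)}\leq q^{\,n-D/p}$. These $\rho$
contribute at most $\#G\cdot q^{\,n-D/p}$ in total.
\item Let $g\in H\setminus\{1\}$. An element $\gamma$ of the inertia group with
$\tau(\gamma)=1$ has $\rho(\gamma)=g$. So $g$ fixes $\bar x$ for every
$x\in\Lambda_\rho$, and $\mu_\rho(B)=0$.
\item Let $g=1$. Then $\vv(\rho)=0$, so $\bar T_\rho$ is invertible, and
$\bar x=\bar T_\rho\bar z$ with $\bar z$ uniformly distributed in $\FF_q^n$.
Since $G$ is small, each nontrivial element of $G$ fixes $\bar T_\rho\bar z$
for at most $q^{n-2}$ values of $\bar z$. Hence
$\mu_\rho(B)\leq\#G\cdot q^{-2}$. There are $\#G$ such $\rho$, and they
contribute at most $\#G\cdot q^{n-2}$ in total.
\end{itemize}
It follows that
\[
\#f^{-1}(B)(\FF_q)\leq\#G\cdot(q^{\,n-D/p}+q^{n-2})=o(q^{n-1})
\qquad(q\to\infty).
\]
By Lemma \ref{divisor}, $f^{-1}(B)$ has an irreducible component over $k$ of
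dimension $n-1$. By the Lang--Weil estimate \cite{LW}, this component has
$(1+o(1))q^{n-1}$ points over the fields $\FF_q$ over which it is defined. This
is a contradiction.
\end{proof}

\begin{proof}[Proof of the main theorem]
By Proposition \ref{Dp} and Corollary \ref{sum}, $M_g(q)=q^{\,n-\age(g)}$ for
every $g\in G$, and \eqref{count} holds for all powers $q$ of $q_0$. The ages
are integers, because $\det g=1$ and $D=p$. Lemma \ref{euler} now gives
$e(Y)=\#\Conj(G)$, and this equals $\#\Ind_k(G)$ by Proposition \ref{ind}.
\end{proof}

\section{Computation of two examples}

\begin{exm}
Let $p=n=3$, let $N\equiv1\pmod3$ be a prime, and choose $s$ with
$1+s+s^2\equiv0\pmod N$. Let $G\cong C_N\rtimes C_3$ be generated by
$\mathrm{diag}(\zeta,\zeta^s,\zeta^{s^2})$ and the cyclic permutation of the
coordinates. A crepant resolution exists by \cite{Yam21}. The two classes
outside $H$ have age $0+\frac13+\frac23=1$. Of the $(N-1)/3$ nontrivial classes
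in $H$, half have age $1$ and their inverses have age $2$. So \eqref{count}
reads
\[
\#Y(\FF_q)=q^3+\Bigl(2+\frac{N-1}6\Bigr)q^2+\frac{N-1}6\,q,
\]
in agreement with \cite[Theorem 1.2]{Yam22}.
\end{exm}

\begin{exm}
In \cite[Section 3]{Fan}, the equality $D=p$ is inferred from the fact that the
mass is a polynomial in $q$. That fact alone is not sufficient. The masses
$M_g(q)$ are defined without reference to a resolution, so let $p=3$ and let
$C_3$ act on $\AAA^8$ with four Jordan blocks of size two. Then $D=4$, while
\eqref{wild} gives
\[
\sum_{g\in C_3}M_g(q)=q^8+\frac{q^5}{1+q^{-1}}+\frac{q^6}{1+q^{-1}}=q^8+q^6.
\]
This polynomial takes the value $2$, not $3$, at $q=1$. Some further use of the
resolution is therefore necessary at this step, and Lemma \ref{divisor}
provides it.
\end{exm}

\end{document}
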